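# Stuck walks at the critical point: recurrence and failure of the $k^{2/5}$ scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erschler, Tóth and Werner introduced a family of self-interacting walks on $\mathbb Z$ that can get stuck on a finite interval when a parameter $\alpha$ exceeds $1/3$. We study the critical walk, $\alpha=1/3$, started from zero local times. We prove that it is almost surely recurrent, as is the walk for every $\alpha\in[0,1/3]$. We also prove that it visits at least $k^{3/7-o(1)}$ sites in $k$ steps, which rules out the scaling $k^{2/5}$ suggested for this model. The main estimate is that, where the local time has height $h$, its gradient is at most $h^{1/4+o(1)}$.

## 1. Introduction

Consider a nearest neighbor path $X=(X_k)_{k\ge0}$ on $\mathbb Z$ with $X_0=0$. We call $\{j-1,j\}$ the edge $j$, and write $l_k(j)$ for the number of its crossings during the first $k$ steps. Given $\alpha\in\mathbb R$ and a function $L$ on the edges, the *stream* at a site $z$ is

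$$\Delta^\alpha_L(z):=-\alpha L(z-1)+L(z)-L(z+1)+\alpha L(z+2).$$

Fix $\beta>0$. The walk of Erschler, Tóth and Werner [2] is defined by

$$\mathbb P(X_{k+1}=X_k+1\mid X_0,\dots,X_k)=p\big(\Delta^\alpha_{l_k}(X_k)\big),\qquad p(t):=\frac{e^{\beta t}}{2\cosh \beta t}.\tag{1.1}$$

Let $R'$ be the set of sites that it visits infinitely often.

For $\alpha=0$ this is the true self-repelling walk with edge repulsion, which scales like $k^{2/3}$ [10, 11]. For $\alpha>0$, an attraction at distance two competes with this repulsion, and the outcome changes at $\alpha=1/3$. Set $\alpha_1:=\infty$ and $\alpha_n:=1/(1+2\cos(2\pi/(n+2)))$ for $n\ge2$, so that $\alpha_n\downarrow1/3$.

**Theorem 1.1** (Erschler, Tóth and Werner [2]; Kious [5]). *If $\alpha\in(\alpha_{n+1},\alpha_n)$, then $|R'|\in\{n+2,n+3\}$ a.s. If $\alpha\le1/3$, then $R'$ is a.s. empty or infinite.*

To our knowledge, nothing more has been proved about the walk (1.1) at $\alpha=1/3$. Theorem 1.1 allows it to escape to infinity, or to be blocked forever on one side. Our first result excludes both possibilities.

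**Theorem 1.2.** *If $0\le\alpha\le1/3$, then $R'=\mathbb Z$ almost surely.*

Thus, for $\alpha\ge0$ outside the sequence $(\alpha_n)$, the walk is either recurrent or stuck, and the critical point lies on the recurrent side.

The second question concerns the scaling at $\alpha=1/3$, where the stream is a discrete third derivative of the local time. It is observed in [3] that the dynamics then has a stationary regime, in which the second differences of the local time are independent discrete Gaussian variables. Such a profile has height $x^{3/2}$ over a width $x$, which suggests that $X_k$ is of order $k^{2/5}$. This exponent is proposed tentatively in [5]. The authors of [3] mention it too, but they report a diffusive lower bound in the stationary regime and lean towards diffusive behavior.

Stationary estimates do not transfer directly to (1.1), because a flat profile of width $x$ has stationary probability exponentially small in $x$. We show that $2/5$ is not the exponent of (1.1).

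**Theorem 1.3.** *Let $\alpha=1/3$ and $\varepsilon>0$. Almost surely, for all large $k$,*

$$\max_j l_k(j)\le k^{4/7+\varepsilon}\qquad\text{and}\qquad |\{X_0,\dots,X_k\}|\ge k^{3/7-\varepsilon}.$$

*Moreover, $\#\{m\le k:|X_m|\le k^{3/7-\varepsilon}\}=o(k)$ a.s. In particular, $(X_k/k^\gamma)_{k\ge1}$ is not tight for any $\gamma<3/7$.*

We expect the true exponent to be $1/2$. We do not prove this, and we prove no nontrivial upper bound on the range.

Both theorems rest on the following estimate. For simple random walk, the corresponding exponent is $1/2$ rather than $1/4$.

**Theorem 1.4.** *Let $0\le\alpha\le1/3$ and $\varepsilon>0$. There is an a.s. finite random variable $C$ such that, for all $k\ge0$ and $j\in\mathbb Z$,*

$$|l_k(j+1)-l_k(j)|\le C\Big(1+|j|^\varepsilon+\big(l_k(j)+l_k(j+1)\big)^{1/4+\varepsilon}\Big).$$

Several ingredients come from earlier work.

- The monotonicity in Section 3 is a relative of Tarrès' time-line coupling [8], which Kious adapted to this model [5], and of the ordering of arrow systems by Holmes and Salisbury [4].
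- The invariant measure in Section 4 is a finite-volume version of the one in [3]. Time reversal for such dynamics is exploited in [9].
- The decomposition into forward and backward martingales goes back to Lyons and Zheng [6].
- Section 6 is in the spirit of the zero–one laws of [1, 7].

The main new step is to use a stationary walk as a barrier for the walk started from the flat profile, and to iterate this comparison from large scales to small ones.

## 2. Sketch of the proofs

We will compare walks that have different initial local times. Let $X$ be any nearest neighbor path, and let $b$ be an integer-valued function on the edges, called its *initial profile*. Put $L_k:=b+l_k$ and, for each site $z$,

$$P_k(z):=\big(L_k(z)+\mathbf 1_{\{X_k<z\}},\ L_k(z+1)+\mathbf 1_{\{X_k>z\}}\big).$$

These are the local times that the walker will see on the two edges at $z$ when it next stands there. The point $P_k(z)$ moves only when the walker leaves $z$. It moves by $(2,0)$ for a jump to the left and by $(0,2)$ for a jump to the right.

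We call $\Gamma(z):=\{P_k(z):k\ge0\}$ the *curve* at $z$. A point $(u,v)$ has *height* $u+v$ and *slope* $v-u$. Along a curve, the height increases by $2$ at each step and the slope changes by $\pm2$. The height and slope of $P_k(z)$ are within $1$ of $L_k(z)+L_k(z+1)$ and $L_k(z+1)-L_k(z)$, respectively. For the walk (1.1), $b=0$, and $P_0(z)$ is $(1,0)$, $(0,0)$ or $(0,1)$ according as $z>0$, $z=0$ or $z<0$.

The following proposition is proved in Section 5.

**Proposition 2.1.** *Let $0\le\alpha\le1/3$ and $0<\delta\le1/2$. There are $c,C>0$, depending only on $\beta$ and $\delta$, such that for all $z\in\mathbb Z$ and $S\ge1$,*

$$\mathbb P\big(\Gamma(z)\text{ has a point of height}\le S^{4-\delta}\text{ and slope}>S\big)\le C\exp(-cS^{\delta/4}).$$

The idea is as follows. On a segment of length $S^2$, the gradient of a stationary profile is a random walk. With probability bounded below, it is positive everywhere, larger than $S$ at both ends, and smaller than $S/2$ in the middle. This shape persists while the local times grow by $S^{4-\delta}$. By monotonicity, the curves of the stationary walk then act as a barrier for those of $X$. A bound $S$ on the slopes of $X$ at the two ends therefore gives the bound $S/2$ in the middle.

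The next proposition is proved in Section 6.

**Proposition 2.2.** *If $\alpha\ge0$, then $\mathbb P(|X_k|\to\infty)=0$.*

We now deduce the theorems from these two statements.

*Proof of Theorem 1.4.* Choose $\delta$ such that $1/(4-\delta)\le1/4+\varepsilon$. Since $-X$ has the law of $X$, Proposition 2.1 also holds for slopes smaller than $-S$. The probabilities are summable over the pairs $(z,S)$ with $S$ a power of $2$ and $|z|\le S^{1/\varepsilon}$. By the Borel–Cantelli lemma, there is a.s. some $S_0\ge1$ such that, for all such pairs with $S\ge S_0$, every point of $\Gamma(z)$ of height at most $S^{4-\delta}$ has slope in $[-S,S]$.

Given $k$ and $j$, let $h$ be the height of $P_k(j)$. Apply the above with the smallest power of $2$ that is at least $\max(S_0,|j|^\varepsilon,h^{1/(4-\delta)})$. ∎

*Proof of Theorem 1.2.* By Proposition 2.2, $R'\ne\varnothing$ a.s. Suppose that a site $z\in R'$ has a neighbor outside $R'$. Then one of $l_k(z)$ and $l_k(z+1)$ stays bounded while the other tends to infinity. This contradicts Theorem 1.4. Hence $R'=\mathbb Z$. ∎

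*Proof of Theorem 1.3.* Let $k\ge1$ and $h:=\max_jl_k(j)$, so that $1\le h\le k$. Theorem 1.4 bounds every gradient of $l_k$ by $G:=C'k^\varepsilon h^{1/4}$, where $C'$ is a.s. finite and does not depend on $k$. So at least $h/(2G)$ edges have local time at least $h/2$, and $k\ge h^2/(4G)$. This gives $h^{7/4}\le4C'k^{1+\varepsilon}$. As $\varepsilon$ is arbitrary, the first bound follows.

The walk crosses at least $k/h$ distinct edges, which gives the second bound. Using the first bound with $\varepsilon/2$, the time spent in $[-k^{3/7-\varepsilon},k^{3/7-\varepsilon}]$ is $O(k^{1-\varepsilon/2})$.

Finally, let $\gamma<3/7-\varepsilon$. If $X_k/k^\gamma$ were tight, the expected fraction of time spent in this interval would tend to $1$. By dominated convergence it tends to $0$. ∎

## 3. Monotonicity of the curves

Let $U(z,u,v)$, $(z,u,v)\in\mathbb Z^3$, be independent uniform variables on $[0,1]$. A walk standing at $z$ at time $k$, with $L_k(z)=u$ and $L_k(z+1)=v$, jumps to the right if and only if

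$$U(z,u,v)<p\big(\Delta^\alpha_{L_k}(z)\big).\tag{3.1}$$

The sum $u+v$ increases between two visits to $z$, so a given walk never uses the same variable twice. It therefore has the required transition probabilities. From now on, all walks are built from this one array.

For two paths $X,Y$ with initial profiles, write $\Gamma^X(z)\preceq\Gamma^Y(z)$ if, at every height common to the two curves, the slope of the first is at most the slope of the second. The next lemma is deterministic, and the paths may be finite or infinite.

**Lemma 3.1.** *Let $I$ be an interval of $\mathbb Z$, possibly $\mathbb Z$ itself. Suppose that $P_0^X(z)-P_0^Y(z)\in(2\mathbb Z)^2$ for all $z\in I$, and that the following hold.*

*(a) For $z\in I$, the point $P^Y_0(z)$ is no higher than $P_0^X(z)$. Every point of $\Gamma^Y(z)$ that is no higher than $P_0^X(z)$ has slope at least that of $P_0^X(z)$.*

*(b) If $z$ is an endpoint of $I$, then $\Gamma^X(z)\preceq\Gamma^Y(z)$.*

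*(c) If $z$ is in the interior of $I$, $X_n=Y_m=z$, $P^X_n(z)=P^Y_m(z)$, and*

$$L^X_n(z+2)\le L^Y_m(z+2),\qquad L^X_n(z-1)\ge L^Y_m(z-1),\tag{3.2}$$

*then it is impossible that $X_{n+1}=z+1$ and $Y_{m+1}=z-1$.*

*Then $\Gamma^X(z)\preceq\Gamma^Y(z)$ for all $z\in I$.*

*Proof.* Call $(z,n',m')$ a *violation* if $z\in I$, the points $P^X_{n'}(z)$ and $P^Y_{m'}(z)$ have the same height, and the first has the larger slope. Suppose that there is a violation, and choose one with $n'+m'$ minimal.

By (b), $z$ is interior. By (a), neither point is the initial point of its curve. Write $n'=n+1$ and $m'=m+1$. By minimality, both points have just been created, so $X_n=Y_m=z$.

The points $P^X_n(z)$ and $P^Y_m(z)$ have the same height and are correctly ordered. By the parity assumption, their slopes differ by a multiple of $4$. Since the next step reverses their order, they coincide, $X$ jumps to the right, and $Y$ jumps to the left. It remains to prove (3.2), which will contradict (c).

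*The edge $z+2$.* We can write $P^X_n(z+1)=(u,v^X)$ and $P^Y_m(z+1)=(u,v^Y)$, with the same $u$. Here $v^X$ and $v^Y$ are the two local times of the edge $z+2$. Suppose that $v^X>v^Y$.

The last jump of $X$ from $z+1$, if there was one, went to the left. So all earlier points of $\Gamma^X(z+1)$ have first coordinate smaller than $u$. If one of them has height $u+v^Y$, its slope exceeds $v^Y-u$, and we have found an earlier violation.

Otherwise $u+v^Y<u_0+v_0$, where $(u_0,v_0):=P_0^X(z+1)$. Since $u\ge u_0$, we get $v^Y-u<v_0-u_0$, which contradicts (a).

*The edge $z-1$.* Write $P^X_n(z-1)=(u^X,v)$ and $P^Y_m(z-1)=(u^Y,v)$, and suppose that $u^X<u^Y$. The curve $\Gamma^Y(z-1)$ starts no higher than $\Gamma^X(z-1)$, so it has an earlier point of height $u^X+v$. The last jump of $Y$ from $z-1$ went to the right, so this point has second coordinate smaller than $v$. Its slope is therefore smaller than $v-u^X$, and we again have an earlier violation. ∎

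If $\alpha\ge0$, then (3.2) and $P_n^X(z)=P_m^Y(z)$ imply

$$\Delta^\alpha_{L^X_n}(z)\le\Delta^\alpha_{L^Y_m}(z).\tag{3.3}$$

Hence (c) holds for two walks that follow (3.1). It still holds if $Y$ jumps to the right more readily than (3.1) prescribes.

## 4. A stationary walk on a segment

In this section and the next, $c$ and $C$ denote positive constants depending only on $\beta$ and $\delta$. They may change from line to line.

### 4.1. Definition and invariant measure

In terms of the gradient $\eta(z)=L(z+1)-L(z)$, the stream is

$$\Delta^\alpha_L(z)=-\eta(z)+\alpha\big(\eta(z-1)+\eta(z)+\eta(z+1)\big).\tag{4.1}$$

At $\alpha=1/3$ it equals

$$D(z):=\tfrac13\big(\eta(z-1)-2\eta(z)+\eta(z+1)\big).$$

Fix $N\ge4$, an even integer $s$, and a function $\sigma:\{1,\dots,N-1\}\to\{0,1\}$ that takes the value $1$ at most once. Let $\Omega$ be the set of pairs $(\eta,y)\in\mathbb Z^{\{0,\dots,N\}}\times\{0,\dots,N\}$ such that $\eta(0)=s$, $\eta(N)$ is even, and

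$$\eta(z)\equiv\sigma(z)+\mathbf 1_{\{z=y\}}\pmod 2\qquad(0<z<N).$$

We define a Markov chain $(\eta_t,Y_t)$ on $\Omega$. From a site $0<y<N$, the walker jumps to the right with probability $p(D(y))$, and to the left otherwise. From $0$ and $N$, it jumps inward. A crossing of the edge $e$ adds $1$ to $\eta(e-1)$ and subtracts $1$ from $\eta(e)$, except that $\eta(0)$ and $\eta(N)$ never change.

If $l_t$ denotes the edge local time of $Y$, then

$$\eta_t(z)-\eta_0(z)=l_t(z+1)-l_t(z)\qquad(0<z<N).\tag{4.2}$$

Put

$$H(\eta):=\frac\beta6\sum_{e=1}^N\big(\eta(e)-\eta(e-1)\big)^2,\qquad W(\eta,y):=\begin{cases}2\cosh\beta D(y),&0<y<N,\\ e^{\beta/3},&y\in\{0,N\}.\end{cases}$$

Let $\nu$ be the probability measure on $\Omega$ proportional to $e^{-H}W$.

**Lemma 4.1.** *The measure $\nu$ is invariant. For the stationary chain and $t\ge1$, on the event $\{0<Y_t<N\}$, both*

$$\mathbb E\big[Y_{t+1}-Y_t\mid(\eta_r,Y_r)_{r\le t}\big]\quad\text{and}\quad \mathbb E\big[Y_t-Y_{t-1}\mid(\eta_r,Y_r)_{r\ge t}\big]$$

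*equal $\tanh\beta D_t(Y_t)$, where $D_t$ is computed from $\eta_t$.*

*Proof.* Set $r_\pm(\eta,y):=e^{\pm\beta D(y)}$ for $0<y<N$, and $r_\pm(\eta,y):=e^{\beta/3}$ for $y\in\{0,N\}$. A permitted jump from $y$ to $y\pm1$ has probability $r_\pm/W$. We claim that, if this jump turns $\eta$ into $\eta'$, then

$$e^{-H(\eta)}\,r_\pm(\eta,y)=e^{-H(\eta')}\,r_\pm(\eta',y\pm1).\tag{4.3}$$

Write $D'$ for the stream of $\eta'$. Since $H$ is quadratic and $\partial H/\partial\eta(z)=-\beta D(z)$ for $0<z<N$,

$$H(\eta')-H(\eta)=-\frac\beta2\sum_{0<z<N}\big(\eta'(z)-\eta(z)\big)\big(D(z)+D'(z)\big).$$

If the edge crossed is $e\in\{2,\dots,N-1\}$, then $D'(e-1)=D(e-1)-1$ and $D'(e)=D(e)+1$. Hence

$$H(\eta')-H(\eta)=\beta\big(D'(e)-D(e-1)\big)=\beta\big(D(e)-D'(e-1)\big),$$

which is (4.3) for both directions. If $e=1$, then $D'(1)=D(1)+2/3$, and

$$H(\eta')-H(\eta)=\beta\big(D'(1)-\tfrac13\big)=\beta\big(D(1)+\tfrac13\big).$$

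This is again (4.3) for both directions. The case $e=N$ is symmetric.

A state $(\eta',y')$ with $0<y'<N$ has exactly two predecessors. By (4.3), the fluxes into it from the left and from the right are $e^{-H(\eta')}e^{\beta D'(y')}$ and $e^{-H(\eta')}e^{-\beta D'(y')}$. A state with $y'\in\{0,N\}$ has one predecessor, and the flux is $e^{-H(\eta')}e^{\beta/3}$. In both cases the total is $e^{-H}W$, which proves invariance.

The ratio of the two fluxes gives the backward expectation. The forward one is immediate from the definition of the chain. ∎

For fixed $y$, let $Q_y$ be the law of $\eta$ proportional to $e^{-H(\eta)}$ on $\{\eta:(\eta,y)\in\Omega\}$. Under $Q_y$, the increments $\eta(e)-\eta(e-1)$ are independent. Each has a law proportional to $e^{-\beta x^2/6}$, on $2\mathbb Z$ or on $2\mathbb Z+1$, so it is symmetric and sub-Gaussian. At most four of the increments are odd.

It follows that the normalizing constants of the measures $Q_y$ are within a constant factor of each other. Moreover, $W\ge1$, and $W$ has a bounded second moment under $Q_y$. Therefore

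$$\nu(y=0)\ge c/N,\qquad \nu(\,\cdot\mid y=0)=Q_0.\tag{4.4}$$

By the Cauchy–Schwarz inequality, $\nu(A)\le C\max_yQ_y(A)^{1/2}$ for every event $A$ depending only on $\eta$. In particular, for $z\ne z'$ and $x>0$,

$$\nu\big(|\eta(z)-\eta(z')|>x|z-z'|^{1/2}\big)\le Ce^{-cx^2}.\tag{4.5}$$

### 4.2. The gradient moves slowly

From now on, $S$ is large and

$$N:=2\lceil S^2/2\rceil,\qquad s:=2\lceil S\rceil,\qquad T:=\lfloor NS^{4-\delta}/4\rfloor.$$

Let $E$ be the event that $|\eta_t(z)-\eta_0(z)|\le S/20$ for all $t\le T$ and $0<z<N$.

**Lemma 4.2.** *For the stationary chain, $\mathbb P(E^c)\le C\exp(-cS^{\delta/4})$.*

*Proof.* Let $E_1$ be the event that

$$|\eta_t(z)-\eta_t(z')|\le S^{\delta/8}|z-z'|^{1/2}\qquad\text{for all }t\le T\text{ and all }z,z'.$$

By (4.5) and a union bound over polynomially many terms, $\mathbb P(E_1^c)\le C\exp(-cS^{\delta/4})$.

Recall that $\eta(0)$ is frozen. On $E_1$, (4.2) therefore bounds the gradients of $l_T$ by $2S^{\delta/8}N^{1/2}$. Since $\sum_e l_T(e)=T$ and $3+\delta/8<4-\delta$, we get for large $S$

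$$\max_el_T(e)\le T/N+2S^{\delta/8}N^{3/2}\le S^{4-\delta}.$$

Let $J\subset\{1,\dots,N-1\}$ be an interval of $\lambda:=\lceil S^{2-\delta/2}\rceil$ sites. On $E_1$, the walk visits $J$ at most $V:=2\lambda S^{4-\delta}$ times up to time $T$.

The value $\eta(z)$ changes only when the walker arrives at $z$ or departs from it. Hence

$$\sum_{z\in J}\big(\eta_t(z)-\eta_0(z)\big)=\sum_{n=0}^{t-1}\mathbf 1_J(Y_n)(Y_{n+1}-Y_n)-\sum_{n=1}^{t}\mathbf 1_J(Y_n)(Y_n-Y_{n-1}).$$

Subtract $\mathbf 1_J(Y_n)\tanh\beta D_n(Y_n)$ from the $n$th term of each sum, and call the resulting sums $M_t$ and $\widetilde M_t$. The subtracted terms cancel, except for $n=0$ and $n=t$. So the right-hand side is within $2$ of $M_t-\widetilde M_t$.

By Lemma 4.1, $M_t$ is a sum of martingale differences. So is $\widetilde M_t$, when it is read from $n=t$ down to $n=1$. A difference vanishes unless $Y_n\in J$, and in that case it conditionally lies in an interval of length $2$.

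By Hoeffding's lemma, $\exp\big(\theta M_t-\frac{\theta^2}2\sum_{n<t}\mathbf 1_J(Y_n)\big)$ has expectation at most $1$ for every real $\theta$. The analogous bound holds for $\widetilde M_t$. Thus, for each $t\le T$,

$$\mathbb P\Big(E_1,\ \max(|M_t|,|\widetilde M_t|)>\frac{\lambda S}{100}\Big)\le4\exp\Big(-\frac{(\lambda S/100)^2}{2V}\Big)\le4\exp(-cS^{\delta/2}).$$

Take a union bound over $t$ and $J$. Outside an event of probability at most $C\exp(-cS^{\delta/4})$, the event $E_1$ holds and every average of $\eta_t-\eta_0$ over such an interval $J$ is at most $S/50+2/\lambda$ in absolute value.

Every site $0<z<N$ belongs to some $J$. On $E_1$, the value $\eta_t(z)-\eta_0(z)$ differs from its average over $J$ by at most $2S^{\delta/8}\lambda^{1/2}=O(S^{1-\delta/8})$. For large $S$, the total is at most $S/20$. ∎

### 4.3. A profile with a dip

Let $G$ be the set of those $\eta$ such that

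$$\frac S5\le\eta(z)\le3S\ \text{ for all }z,\qquad \min\big(\eta(1),\eta(N-1)\big)\ge\frac{3S}2,\qquad \eta(N/2)\le\frac{2S}5.$$

Under $Q_0$, Donsker's theorem shows that $(\eta(\lfloor Nx\rfloor)/S)_{0\le x\le1}$ converges to a Brownian motion of positive variance started at $2$. There are at most two odd increments, and they do not affect the limit, wherever they are located.

With positive probability, this Brownian motion stays within $1/20$ of the piecewise linear function through $(0,2)$, $(1/2,3/10)$ and $(1,2)$. So $Q_0(G)\ge c$ for large $S$, uniformly in $\sigma$.

Start the chain with $Y_0=0$ and with $\eta_0$ distributed as $Q_0(\,\cdot\mid G)$. By (4.4), this initial law has density at most $CN$ with respect to $\nu$. Lemma 4.2 then gives, for this chain,

$$\mathbb P(E^c)\le C\exp(-cS^{\delta/4}).\tag{4.6}$$

## 5. The barrier argument: proof of Proposition 2.1

Let $X$ be the walk (1.1) with $0\le\alpha\le1/3$, built from the array $U$. Fix $n\ge1$. Let $B(z,S)$ be the event that, for some $k\le n$, the point $P^X_k(z)$ has height at most $S^{4-\delta}$ and slope larger than $S$. Put

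$$q(S):=\sup_z\mathbb P(B(z,S)).$$

We will show that, for all $S$ larger than a constant independent of $n$,

$$q(S/2)\le2q(S)+C\exp(-cS^{\delta/4}).\tag{5.1}$$

**Construction of the barrier.** Fix $z_0\in\mathbb Z$ and set $a:=z_0-N/2$. Take the chain of Section 4.3 with $\sigma(z):=\mathbf 1_{\{a+z=0\}}$ and with $\eta_0$ independent of $U$. Translate it to the segment $\{a,\dots,a+N\}$, and let $I:=\{a+1,\dots,a+N-1\}$.

Give $Y$ the initial profile $b$ on the edges $a+1,\dots,a+N$ determined by

$$b(j+1)-b(j)=\eta_0(j)\quad(j\in I),\qquad b(a+N)\in\{-2,-3\},\qquad b(a+N)\equiv\mathbf 1_{\{a+N\le0\}}\pmod2.$$

By the choice of $\sigma$, we have $b(j)\equiv\mathbf 1_{\{j\le0\}}\pmod 2$ on all these edges. Since $Y_0=a$, it follows that $P^Y_0(z)-P^X_0(z)\in(2\mathbb Z)^2$ for $z\in I$. Since $\eta_0\in G$, we also have $-3SN-3\le b\le-2$.

At a site $z\in I$, let $Y$ jump to the right if and only if $U(z,L^Y_t(z),L^Y_t(z+1))<p(D_t(z))$. This realizes the chain of Section 4.3, so (4.6) applies. By (4.2), $\eta_t(z)$ is the gradient of $L^Y_t$ at every $z\in I$.

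We stop $Y$ at time $T$ and $X$ at time $n$. On the event $E$, and for large $S$, the following properties hold.

1. We have $\eta_t(z)\ge S/10$ for all $z\in I$ and $t\le T$. In particular, all slopes of $\Gamma^Y(z)$ exceed $1$.
2. At the two endpoints of $I$, all slopes of $\Gamma^Y$ exceed $S$.
3. All slopes of $\Gamma^Y(z_0)$ are at most $S/2$.
4. For $z\in I$, the curve $\Gamma^Y(z)$ starts at a negative height and ends at a height in $[(S/2)^{4-\delta},S^{4-\delta}]$.

The first three follow from the definitions of $G$ and $E$. For the fourth, (4.2) shows that every edge of the segment is crossed $T/N+O(NS)$ times. Since $b=O(NS)$, the final height is $S^{4-\delta}/2+O(S^3)$, which lies in the stated interval.

**Comparison.** Suppose that $E$ holds, and that neither $B(a+1,S)$ nor $B(a+N-1,S)$ occurs. We check the hypotheses of Lemma 3.1.

The initial points of $X$ have nonnegative height and slope at most $1$. So (a) follows from properties 1 and 4.

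Hypothesis (b) follows from properties 2 and 4, together with our assumption on the two events $B$.

For (c), let $z$ be in the interior of $I$. Then $z-1,z,z+1\in I$, so $D_t(z)=\Delta^{1/3}_{L^Y_t}(z)$. The three gradients in (4.1) are positive by property 1, and $\alpha\le1/3$. Therefore

$$\Delta^\alpha_{L^Y_t}(z)\le D_t(z).$$

In the situation of (c), the two walks use the same uniform variable. By (3.3) and the last inequality, $Y$ jumps to the right whenever $X$ does.

Lemma 3.1 now gives $\Gamma^X(z_0)\preceq\Gamma^Y(z_0)$. By property 4 and parity, every point of $\Gamma^X(z_0)$ of height at most $(S/2)^{4-\delta}$ is at the height of some point of $\Gamma^Y(z_0)$. By property 3, its slope is at most $S/2$. We have shown that

$$B(z_0,S/2)\subset B(a+1,S)\cup B(a+N-1,S)\cup E^c.$$

Together with (4.6), this proves (5.1).

**Iteration.** Up to time $n$, no slope of $X$ exceeds $2n+1$. So $q(S)=0$ for $S\ge2n+1$. Iterating (5.1), we obtain for large $S$

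$$q(S)\le C\sum_{i\ge1}2^{i-1}\exp\big(-c(2^iS)^{\delta/4}\big)\le C\exp(-cS^{\delta/4}).$$

The constants do not depend on $n$, so we may let $n\to\infty$. Bounded values of $S$ are covered by increasing $C$. ∎

## 6. The walk is not transient: proof of Proposition 2.2

In this section $\alpha\ge0$ is arbitrary. We first show that the order of Section 3 preserves transience to the right.

**Lemma 6.1.** *Let $X$ and $Y$ be infinite paths with the same starting point $x$ and the same initial profile. If $\Gamma^X(z)\preceq\Gamma^Y(z)$ for all $z$ and $X_k\to+\infty$, then $Y_k\to+\infty$.*

*Proof.* Let $\lambda(z)$ and $\rho(z)$ be the total numbers of left and right jumps of $X$ from $z$. They are finite, and $\rho(z)=\lambda(z+1)+\mathbf 1_{\{z\ge x\}}$.

We claim that $Y$ makes at most $\lambda(z)$ left jumps from each site $z$. Suppose not, and consider the first jump that breaks this bound, say from $z$. Just before it, $Y$ is at $z$ and has made at most $\lambda(z+1)$ left jumps from $z+1$. Its number $r$ of right jumps from $z$ therefore satisfies

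$$r\le\lambda(z+1)-\mathbf 1_{\{z<x\}}=\rho(z)-1.$$

Just after the jump, $Y$ has left $z$ exactly $\lambda(z)+1+r\le\lambda(z)+\rho(z)$ times. The path $X$ leaves $z$ at least that many times, and at least $r+1$ of its first $\lambda(z)+1+r$ departures go to the right. This contradicts $\Gamma^X(z)\preceq\Gamma^Y(z)$, and the claim follows.

The claim implies that $Y$ visits each site finitely often and never goes below $\min_kX_k$. Hence $Y_k\to+\infty$. ∎

**A zero–one law.** For $m\in\mathbb Z$, let $X^{(m)}$ be the walk defined by (3.1), started at $m$ with the initial profile $\mathbf 1_{\{j\le m\}}$. Put $A_m:=\{X^{(m)}_k\to+\infty\}$.

Modify $X^{(m)}$ by forcing its first jump to go to the right, and let it follow (3.1) afterwards. After this first jump, the walker is at $m+1$ and its profile is $\mathbf 1_{\{j\le m+1\}}$. From then on, the modified walk coincides with $X^{(m+1)}$. Lemma 3.1, with $I=\mathbb Z$, and Lemma 6.1 give

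$$A_m\subset A_{m+1}.$$

On the other hand, $A_{m+1}$ is the image of $A_m$ under the shift of the array $U$ in the variable $z$. The two events thus have the same probability, so they coincide up to a null set. The shift is ergodic, and we conclude that

$$\mathbb P(A_0)\in\{0,1\}.\tag{6.1}$$

**Conclusion.** Let $X$ be the walk (1.1), and suppose that $\mathbb P(|X_k|\to\infty)>0$. By symmetry, $\mathbb P(X_k\to+\infty)>0$.

Let $\widehat X$ start at $0$ with the zero profile. Force it to jump to the right from every site $z\le1$, and let it follow (3.1) elsewhere. By Lemmas 3.1 and 6.1, $\widehat X_k\to+\infty$ with positive probability.

There are countably many finite paths, so one of them, say $\pi$, has the following property. After the history $\pi$, the walk (1.1) has positive probability to stay in $[2,\infty)$ forever and to tend to $+\infty$. By reflection, after the history $-\pi$, it has positive probability to stay in $(-\infty,-2]$ and to tend to $-\infty$.

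Now consider $X^{(0)}$. It follows each of $\pi$ and $-\pi$ with positive probability. At sites $z\ge2$, the stream involves only edges $j\ge1$, where the initial profile of $X^{(0)}$ vanishes. At sites $z\le-2$, it involves only edges $j\le0$, where this profile equals $1$. Adding a constant to the profile does not change the stream. So in both regions, $X^{(0)}$ has the same transition probabilities as the walk (1.1) with the same history.

Consequently, $X^{(0)}$ tends to $+\infty$ with positive probability, and it also tends to $-\infty$ with positive probability. This contradicts (6.1). ∎

## 7. Concluding remarks

The following comments are heuristic.

At $\alpha=1/3$, the gradient of the local time should evolve like a noisy heat equation in which the height plays the role of time. We therefore expect the exponent $1/4$ in Theorem 1.4 to be sharp.

The loss in Theorem 1.3 occurs when we add up the gradients as though they all had the same sign. Reaching the exponent $1/2$ would require proving cancellation between them, which a pointwise barrier does not provide. Diffusive behavior of the critical walk started from the flat profile thus remains open.

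The assumption $\alpha\ge0$ is used in (3.3). For negative $\alpha$, and in particular for the site-repelling walk $\alpha=-1$, this inequality is reversed and our proofs do not apply.
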